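\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{exa}[pro]{Example}
\newtheorem{say}[pro]{}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
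\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\Bp}{\mathbf B_+}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title{Exact criteria for the birational rigidity of Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo, Corti and Massarenti proved that a terminal Calabi--Yau pair $(X,D)$, with $X$ a Fano variety of Picard rank one, is birationally superrigid if the class group of $D$ is generated by a divisor coming from $X$. We give necessary and sufficient conditions for superrigidity, with no hypothesis on the class group. We use them to determine all quartic surfaces $D$ for which $(\PP^3,D)$ is superrigid, and all those for which it is rigid. We also extend to every dimension the known description of the volume preserving Cremona transformations of a one-nodal quartic.
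\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $X$ be a Fano variety of Picard rank one and $D\subset X$ an anticanonical divisor. This paper is about the following question.

\begin{center}
\emph{When is every volume preserving birational map from $(X,D)$\\ to a Mori fibre space an isomorphism?}
\end{center}

\noindent We call such a pair \emph{superrigid}. The question comes from Gizatullin's problem on extending automorphisms of quartic surfaces to Cremona transformations. The known results give sufficient conditions.
\begin{enumerate}
\item Takahashi \cite{Ta} showed that a Cremona transformation preserving a smooth quartic is linear if all curves of degree less than $16$ on the quartic are complete intersections.
\item Araujo, Corti and Massarenti \cite[Theorem~A]{ACM} showed that $(X,D)$ is superrigid if it is terminal and $\Cl D$ is generated by the restriction of a divisor on $X$.
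\item Araujo, Paiva and Zikas \cite{APZ} treated smooth quartics of Picard rank two. They showed that a volume preserving Sarkisov link exists only if the discriminant is at most $57$ and different from $52$. The links that arise from smooth curves were studied by Blanc and Lamy \cite{BL}. Artebani, Garbagnati and Paiva \cite{AGP} obtained analogous bounds in other Fano threefolds.
\end{enumerate}

Our Theorem~A gives conditions that are both necessary and sufficient. Its first part is a valuative criterion that applies to all log canonical pairs. Its second part, for terminal pairs, involves only the prime divisors on $D$ and the way hypersurfaces of $X$ cut them out. The main new ingredient is Proposition~\ref{main}, which reads the positivity of an anticanonical divisor off its normal bundle. It avoids any classification of flips or antiflips, and so works in all dimensions.

Theorem~B answers the question for every quartic surface, whatever its Picard rank. It also decides the weaker property of birational rigidity. Theorem~C extends \cite[Theorem~B]{ACM} from $\PP^3$ to $\PP^n$.

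We work over $\CC$. Section~\ref{s:prelim} collects known facts and Section~\ref{s:base} proves Proposition~\ref{main}. Theorems~A, B and C are proved in Sections~\ref{s:A}, \ref{s:B} and~\ref{s:C}.

\subsection{Calabi--Yau pairs}

We use the terminology of \cite{ACM}. A \emph{Calabi--Yau (CY) pair} $(X,D)$ is a normal projective variety with an effective integral divisor such that $K_X+D\sim0$. A birational map of CY pairs is \emph{volume preserving} if it preserves all discrepancies. The pair is \emph{canonical} if $a(E,X,D)\ge0$ for all exceptional divisors $E$ over $X$. It is \emph{terminal} if $X$ and $D$ are smooth at all points of codimension $\le2$ in $X$, and $a(E,X,D)>0$ whenever the centre of $E$ has codimension $\ge3$.

A \emph{Mori fibered (Mf) CY pair} is a log canonical CY pair, with $X$ terminal and $\QQ$-factorial, together with a Mori fibration $X\to S$. Two Mf CY pairs are \emph{square equivalent} if some volume preserving map between them identifies the generic fibres. The \emph{pliability} of $(X,D)$ is the set of square equivalence classes of Mf CY pairs with a volume preserving map to $(X,D)$. The pair is \emph{birationally rigid} if this set has one element. Thus $(X,D)\to\Spec\CC$ is superrigid exactly when it is birationally rigid and $\Bir(X,D)=\Aut(X,D)$. This is the conclusion of \cite[Theorem~A]{ACM}.

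We write $\cV(X,D)$ for the set of exceptional divisors $E$ over $X$ with $a(E,X,D)\le 0$.

\begin{dfn}
Let $(X,D)\to\Spec\CC$ be a terminal Mf CY pair and put $L=-K_X|_D$. Let $Z\subset D$ be a prime divisor. The class $L-Z$ is big if and only if there is an effective $\QQ$-divisor $R\sim_\QQ L-tZ$ for some rational $t>1$. In this case $\Fix(Z)$ denotes the union of the prime divisors of $D$ that occur in every such $R$, for every such $t$.
\end{dfn}

\subsection{Main results}

\begin{thmA}
Let $(X,D)\to\Spec\CC$ be a Mf CY pair of dimension $n\ge3$.
\begin{enumerate}[(1)]
\item The pair is superrigid if and only if
\[
\ord_E\cM\le\mu\, a(E,X)
\]
for every $E\in\cV(X,D)$ and every mobile linear system $\cM\sim_\QQ-\mu K_X$.
\item Suppose that $(X,D)$ is terminal. It is superrigid if and only if, for every prime divisor $Z\subset D$ such that $L-Z$ is big, there is a prime divisor $F\neq D$ on $X$ with
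\begin{equation}\label{star}
\Supp\bigl(F|_D-(\mult_ZF)\,Z\bigr)\subset\Fix(Z).\tag{$*$}
\end{equation}
\item A terminal pair is superrigid if every such $Z$ is proportional to $L$ in $\Cl D\otimes\QQ$. In particular, it is superrigid if $\Cl D$ has rank one.
\end{enumerate}
\end{thmA}

\begin{rem}
Part (3) contains \cite[Theorem~A]{ACM}. Condition \eqref{star} says that, away from $\Fix(Z)$, the divisor $Z$ behaves like a complete intersection. One might hope that the simpler condition in (3) is also necessary. This is true for $X=\PP^3$, by the proof of Theorem~B, but false in general, even when $X$ and $D$ are smooth (Example~\ref{gushel}).
\end{rem}

Let $D\subset\PP^3$ be a smooth quartic with hyperplane class $h$. For $C\in\Pic D$ put $r(C)=(h\cdot C)^2-4C^2$, and let
\[
\cR=\{9,12,16,17,20,24,25,28,32,33,36,40,41,44,48,49,56,57\}.
\]
A \emph{splitting} is a decomposition $4h=Z+P$ in $\Pic D$, where $Z,P\notin\ZZ h$ have positive degree, $Z^2\ge-2$ and $P^2\ge2$.

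\begin{thmB}
Let $D\subset\PP^3$ be a quartic surface such that $(\PP^3,D)$ is log canonical.
\begin{enumerate}[(1)]
\item The pair is superrigid if and only if $D$ is smooth and $r(C)\notin\cR$ for all $C\in\Pic D$.
\item The pair is birationally rigid if and only if $D$ is smooth and the following holds for every splitting $4h=Z+P$ with $P^2>2$: the number $k=2(h\cdot P)/P^2$ is an integer, and $kP-h=g^*h$ for some $g\in\Aut D$.
\end{enumerate}
\end{thmB}

\begin{rem}
The list $\cR$ is the one found in \cite{APZ} for Picard rank two. Part (1) says that higher Picard rank creates no further exceptions, and that no quartic on these Noether--Lefschetz loci is superrigid. By (2), a smooth quartic of Picard rank two and discriminant $56$ gives a pair that is rigid but not superrigid. We do not characterise the equality $\Bir(\PP^3,D)=\Aut(\PP^3,D)$ on its own.
\end{rem}

\begin{thmC}
Let $n\ge3$, and let
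\[
D=\bigl(Ax_n^2+Bx_n+C=0\bigr)\subset\PP^n,\qquad A,B,C\in\CC[x_0,\dots,x_{n-1}],
\]
be a hypersurface of degree $n+1$ with multiplicity $n-1$ at $z=[0:\dots:0:1]$. Let $\sigma\colon X\to\PP^n$ be the blow-up of $z$, let $T$ be the strict transform of $D$, and let $\pi\colon X\to\PP^{n-1}$ be the projection. Assume that:
\begin{enumerate}[(i)]
\item $(X,T)$ is terminal and the polynomial $A$ is irreducible;
\item $\Cl D=\ZZ\cdot\OO_D(1)$;
\item the lines in $D$ through $z$ do not cover a divisor of $D$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(1)]
\item The pliability of $(\PP^n,D)$ has exactly two elements, $(\PP^n,D)\to\Spec\CC$ and $(X,T)\to\PP^{n-1}$.
\item We have $\Bir D\cong\Aut(\PP^n,D)\times\ZZ/2$, and restriction gives a split exact sequence
\[
1\to\mathbb G\to\Bir(\PP^n,D)\to\Bir D\to1,
\]
where $\mathbb G$ is the group of elements of norm one in the quadratic extension $\CC(D)/\CC(\PP^{n-1})$.
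\end{enumerate}
\end{thmC}

\begin{rem}
For $n=3$, assumption (iii) follows from (ii), and we recover \cite[Theorem~B]{ACM}. For $n\ge4$ the assumptions hold for general $A,B,C$, by the theorems of Bertini and Lefschetz applied to the ample divisor $T\subset X$.
\end{rem}

\section{Canonical pairs, ample models and Sarkisov links}\label{s:prelim}

\begin{say}[Canonical pairs]\label{can}
Let $(Y,T)$ be a canonical CY pair with $T$ irreducible. The pair is plt, so $T$ is normal. Both $Y$ and $T$ are smooth at the generic point of every prime divisor of $T$ \cite[Theorem~4.5]{KM}. By adjunction, $K_T\sim0$ and $T$ has canonical singularities.

Suppose that $T$ is terminal, and that $(Y,T)\map(Y',T')$ is a volume preserving map that does not contract $T$. Then $(Y',T')$ is canonical, because $T$ is the only divisor of negative discrepancy. A prime divisor of $T'$ has discrepancy zero over $T$. Therefore \emph{every prime divisor of $T'$ is also a divisor on $T$}. In particular, if $Y'\to Y$ is a morphism, then $T'\to T$ is small and $T'$ is terminal.

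Suppose that $Y$ is $\QQ$-factorial, and let $Z_1,\dots,Z_s$ be prime divisors of $T$. By \cite[Corollary~1.4.3]{BCHM} there is a projective birational morphism $W\to Y$, with $W$ $\QQ$-factorial, whose exceptional divisors are exactly those obtained by blowing up the generic points of the $Z_i$. We call it a \emph{blow-up} of the $Z_i$. It is an isomorphism away from $\bigcup Z_i$, it is the usual blow-up over the generic point of each $Z_i$, and it is volume preserving for the strict transform of $T$.
\end{say}

\begin{say}[Augmented base loci]\label{bplus}
For an $\RR$-Cartier divisor $B$, the locus $\Bp(B)$ is the intersection of the supports of the effective $\RR$-divisors $G$ with $B-G$ ample. It is closed, and $\Bp(B')\subset\Bp(B)$ for all $B'$ numerically close to $B$. We call $B$ \emph{strictly movable} if $\Bp(B)$ contains no divisor. In Picard rank two, a positive combination of two independent mobile classes is strictly movable.

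We use the following theorem \cite[Theorem~5.7]{ELMNP}, applied on a resolution. If $B$ is big and a prime divisor $T\subset Y$ lies in $\Bp(B)$, then the restricted volume $\vol_{Y|T}(B')$ tends to zero as the $\QQ$-divisor $B'$ tends to $B$.
\end{say}

\begin{say}[Ample models]\label{models}
Let $(Y,T)$ be a $\QQ$-factorial canonical CY pair with $T$ irreducible, and suppose that $T\not\subset\Bp(B)$. Write $B=A+G$ with $A$ ample, $G\ge0$ and $T\not\subset\Supp G$. For $0<\eta\ll\epsilon\ll1$,
\[
\epsilon B\sim_\RR K_Y+\bigl((1-\eta)T+\epsilon G\bigr)+(\epsilon A+\eta T)
\]
is the sum of a klt adjoint divisor and an ample divisor. So \cite[Corollary~1.1.5]{BCHM} applies to $B$ and to all nearby classes. Thus $B$ has an ample model $Y\map Y_B$. This is a birational contraction, and it is a local isomorphism exactly outside $\Bp(B)$. If $B'$ approaches $B$ along a segment, then $Y_{B'}$ is eventually constant and admits a morphism to $Y_B$, under which the transform of $B$ is a pullback.
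\end{say}

\begin{say}[Sarkisov links]\label{links}
By \cite[Theorem~1.1]{CK}, a volume preserving map between Mf CY pairs is a composition of volume preserving Sarkisov links. We number the four types of link as in \cite[Section~2]{ACM}.

Suppose that a link is the $2$-ray game of a variety $Y$ of Picard rank two over a point. Then $-K_Y$ is strictly movable. Indeed, the contractions at the two ends are defined by independent mobile classes $M_1$ and $M_2$. A general curve contracted at the first end has $M_1$-degree zero, nonnegative $M_2$-degree and positive anticanonical degree. The same holds at the second end with the indices exchanged. Hence $-K_Y$ is a positive combination of $M_1$ and $M_2$.
\end{say}

\section{Anticanonical base loci}\label{s:base}

In this section $(Y,T)$ is a $\QQ$-factorial canonical CY pair of dimension $n\ge3$, with $T$ irreducible and terminal. We put $N=T|_T$.

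\begin{pro}\label{main}\leavevmode
\begin{enumerate}[(1)]
\item If $N$ is big, then $T\not\subset\Bp(T)$, and a prime divisor of $T$ lies in $\Bp(T)$ if and only if it lies in $\Bp(N)$.
\item The divisor $T$ is strictly movable if and only if $N$ is big and every prime divisor $F\ne T$ of $Y$ contains a prime divisor of $T$ that is not contained in $\Bp(N)$.
\end{enumerate}
\end{pro}

When $N$ is nef and big it is elementary that $T$ is nef and big; compare \cite[Proposition~2.3]{AGP}. In general we argue by continuity. If $W\to Y$ is a composition of blow-ups as in \S\ref{can}, with strict transform $T_W$, we call an $\RR$-divisor $B$ on $W$ \emph{good} if $\Bp(B)$ contains no prime divisor of $T_W$. This is an open condition. The next lemma shows that it is also closed along suitable segments.

\begin{lem}\label{closed}
Let $B_u=T_W+\Theta_u$, for $u\in(a,b]$, be divisors on $W$ that depend affinely on $u$ and are rational for rational $u$. Suppose that each $\Theta_u$ has coefficients in $[0,1)$ and does not contain $T_W$. Suppose that each $B_u|_{T_W}$ is the pullback of an ample class $P_u$ on $T$. If $B_u$ is good for all $u<b$, then $B_b$ is good.
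\end{lem}

\begin{proof}
Let $u<b$ be rational, let $W_u$ be the ample model of $B_u$, and let $T_u\subset W_u$ be the strict transform of $T$. The map $W\map W_u$ is an isomorphism at the generic point of every prime divisor of $T_W$. By \S\ref{can}, $T\map T_u$ is therefore small, and it identifies $P_u$ with an ample class. Hence $T_u\cong T$. Computing on $W_u$, where the transform of $B_u$ is ample and that of $\Theta_u$ is effective, we find
\[
\vol(B_u)=B_u^{n-1}\cdot(T_u+\Theta_u)\ \ge\ B_u^{n-1}\cdot T_u=\vol_{W|T_W}(B_u)=P_u^{n-1}.
\]
As $u\to b$, the last number tends to $P_b^{n-1}>0$. So $B_b$ is big, and $T_W\not\subset\Bp(B_b)$ by \S\ref{bplus}.

By \S\ref{models}, for $u$ close to $b$ there is a morphism $g\colon W_u\to W_b$ to the ample model of $B_b$. It is finite on $T_u$, because $P_b$ is ample. It remains to show that no prime divisor $\Gamma\subset T_u$ lies in the exceptional locus of $g$.

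Suppose that one does. Every component of the exceptional locus is contracted, and $\Gamma$ is not. So $\Gamma$ lies in a $g$-exceptional divisor $F$, and $g(F)=g(\Gamma)$ is a prime divisor of $T_b=g(T_u)$. The pair $(W_b,T_b)$ is canonical, so $T_b$ is Cartier at the generic point of $g(F)$. Let $\Theta$ be the transform of $\Theta_b$ on $W_u$. Then
\[
T_u+\Theta=g^*(T_b+g_*\Theta).
\]
Hence $F$ has coefficient at least $1$ in $\Theta$, a contradiction.
\end{proof}

\begin{lem}\label{lift}
Let $\Delta\ge0$ be a $\QQ$-divisor on $T$ with $N-\Delta$ ample, and let $\Gamma\subset T$ be a prime divisor. Then there is a $\QQ$-divisor $M\ge0$ on $Y$, not containing $T$, such that $T-M$ is ample and $\ord_\Gamma(M|_T)=\ord_\Gamma\Delta$.
\end{lem}

\begin{proof}
Write $\Delta=\sum\delta_iZ_i$ with $\delta_i>0$. Choose a $\QQ$-divisor $A\ge0$ on $Y$, with coefficients less than $1$ and containing neither $T$ nor any $Z_i$, such that $T+A$ is ample.

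For $u\in[0,1]$ put $k_i=\lceil u\delta_i\rceil$. Let $f\colon W\to Y$ be obtained by blowing up each $Z_i$ exactly $k_i$ times, on the successive strict transforms of $T$. We construct these models inductively as $u$ increases. Thus $W$ changes only just after the finitely many values of $u$ at which some $u\delta_i$ is an integer, and it changes by a blow-up of the corresponding $Z_i$. Let $E_i$ be the last exceptional divisor over $Z_i$, and put
\[
B_u=T_W+(1-u)A+\sum_i(k_i-u\delta_i)E_i,\qquad B_0=T+A.
\]
The divisor $E_i$ has coefficient $k_i$ in $f^*T$, and $E_i|_{T_W}=Z_i$. No other exceptional divisor contains a divisor of $T_W$. Hence
\[
B_u=f^*\bigl(T+(1-u)A\bigr)-J_u,
\]
where $J_u\ge0$ is exceptional and $J_u|_{T_W}=u\Delta$. In particular, $B_u|_{T_W}$ is the pullback of the ample class $(1-u)(T+A)|_T+u(N-\Delta)$.

We claim that every $B_u$ is good. This is clear for $u=0$. Suppose that $B_u$ is good and $u<1$. Let $f'\colon W'\to W$ be the model for $u+\epsilon$, with $\epsilon>0$ small. Then
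\[
B_{u+\epsilon}=f'^*(B_u-\epsilon C)-\epsilon\sum\delta_iE'_i,
\]
where $C$ is a fixed divisor and the sum runs over the new exceptional divisors. There is an open set $W^\circ\subset W$, meeting every prime divisor of $T_W$, over which $f'$ is the blow-up of disjoint smooth centres. Over $W^\circ$, the divisor $-\sum\delta_iE_i'$ is relatively ample. So, for small $\epsilon$, the locus $\Bp(B_{u+\epsilon})$ lies over $\Bp(B_u)\cup(W\setminus W^\circ)$. As $T_{W'}\to T_W$ is small, $B_{u+\epsilon}$ is good. On the other hand, the model is constant on an interval $(b-\epsilon,b]$ for each $b>0$, and there Lemma~\ref{closed} applies. The claim follows.

Since $B_1$ is good, we can write $B_1\sim_\QQ f^*A_Y+M_W$, with $A_Y$ ample on $Y$ and $M_W\ge0$ not containing $\Gamma$. Then $J_1+M_W\sim_\QQ f^*(T-A_Y)$. Therefore $J_1+M_W=f^*M$, where $M=f_*M_W$. Restricting to $T_W$ gives $\ord_\Gamma(M|_T)=\ord_\Gamma\Delta$.
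\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
The inclusion $\Bp(N)\subset\Bp(T)$ is clear. If $\Gamma\not\subset\Bp(N)$, apply Lemma~\ref{lift} with a divisor $\Delta$ not containing $\Gamma$. This gives $\Gamma\not\subset\Bp(T)$, which proves (1). The sufficiency of the condition in (2) follows at once.

Suppose now that $T$ is strictly movable. Then $N$ is big, and the ample model $Y\map Y^+$ of $T$ is small. The transform $T^+$ is ample, so the transform of any prime divisor $F\neq T$ contains a prime divisor $\Gamma$ of $T^+$. By \S\ref{can}, $\Gamma$ is also a divisor on $T$. It suffices to prove that $\Gamma\not\subset\Bp(N)$. Indeed, by (1) the map $Y\map Y^+$ is then an isomorphism at the generic point of $\Gamma$, so that $\Gamma\subset F$.

Take a common resolution $p\colon V\to Y$, $q\colon V\to Y^+$ on which the strict transform $T_V$ is smooth. We keep the same letters for the restrictions to $T_V$. Write $p^*T=q^*T^++R$ with $R\ge0$ exceptional, and put $G=p_*(R|_{T_V})$. Every effective $M\sim_\QQ T$ satisfies $p^*M\ge R$. So Lemma~\ref{lift} shows that
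\begin{equation}\label{Gmin}
G\le\Delta\quad\text{for every $\QQ$-divisor $\Delta\ge0$ with $N-\Delta$ ample.}
\end{equation}
Let $\gamma=\ord_\Gamma G$ and let $A_T$ be ample on $T$. The augmented base locus of $q^*(T^+|_{T^+})$ on $T_V$ does not contain $\Gamma$. Hence, for small rational $\epsilon>0$,
\[
q^*(T^+|_{T^+})+\epsilon\gamma\Gamma-\epsilon p^*A_T\sim_\QQ R'\ge0,\qquad\Gamma\not\subset\Supp R'.
\]
Put $\Delta=p_*R'+G-\epsilon\gamma\Gamma$. Then $\Delta\ge0$, $N-\Delta\sim_\QQ\epsilon A_T$ and $\ord_\Gamma\Delta=(1-\epsilon)\gamma$. By \eqref{Gmin} we get $\gamma=0$. So $\Delta$ does not contain $\Gamma$, and $\Gamma\not\subset\Bp(N)$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

The sufficiency in part (1) adapts the classical Noether--Fano argument; see \cite{Co}, and \cite{Ta} for a logarithmic version. The necessity is an analogue for pairs of \cite[Theorem~1.26]{CS}. We keep the minimal model program volume preserving by perturbing $D$, in the spirit of \cite{CK}.

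\begin{proof}[Proof of Theorem A(1)]
Assume the inequalities, and let $(X,D)\map(X',D')/S'$ be a volume preserving map to a Mf CY pair. Let $\cM'$ be the pullback of a very ample system on $S'$ if $\dim S'>0$, and a very ample system on $X'$ otherwise. Let $\cM\sim_\QQ-\mu K_X$ be its transform. On a common resolution $p\colon V\to X$, $q\colon V\to X'$ we have
\[
K_V+\tfrac1\mu q^*\cM'\sim_\QQ\sum_{E\ p\text{-exceptional}}a\bigl(E,X,\tfrac1\mu\cM\bigr)E.
\]
Those $E$ in the sum that are divisors on $X'$ belong to $\cV(X,D)$, so their coefficients are nonnegative. Thus the class $K_{X'}+\frac1\mu\cM'$ is effective. It follows that $S'$ is a point and $\cM'\sim_\QQ-\mu'K_{X'}$ with $\mu'\ge\mu$. Pushing $K_V+\frac1{\mu'}q^*\cM'$ forward to $X$ gives
\[
\bigl(1-\tfrac{\mu}{\mu'}\bigr)K_X\sim_\QQ\sum_{F\ q\text{-exceptional}}a(F,X')\,p_*F .
\]
All $a(F,X')$ are positive, so every $q$-exceptional divisor is $p$-exceptional. Since $X$ and $X'$ are $\QQ$-factorial of Picard rank one, the map is small, and hence an isomorphism.

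Conversely, suppose that the inequality fails for some $\cM$. Then
\[
c=\inf_{E\in\cV(X,D)}\frac{a(E,X)}{\ord_E\cM}<\frac1\mu .
\]
Let $M\in\cM$ be general. Choose a rational $t\in(c,1/\mu)$ close to $c$, and then a small rational $\epsilon>0$. We claim that $\Delta=(1-\epsilon)D+\epsilon tM$ is a klt boundary. Consider an exceptional divisor $E$ of a fixed log resolution of $(X,D+\cM)$. If $a(E,X,D)=-1$, then $a(E,X,c\cM)\ge0$, so $a(E,X,t\cM)>-1$ and $a(E,X,\Delta)>-1$. If $a(E,X,D)\ge0$, the same conclusion holds because $\epsilon$ is small. This proves the claim.

The divisors $E\in\cV(X,D)$ with $a(E,X,t\cM)\le0$ satisfy $a(E,X,\Delta)\le0$. So they are finite in number \cite[Proposition~2.36]{KM}, and there is a $\QQ$-factorial model $W\to X$ extracting exactly these \cite[Corollary~1.4.3]{BCHM}. The crepant pullback $(W,D_W)$ is a CY pair, and
\[
a(E,W,t\cM_W)\ge a(E,X,t\cM)>0\qquad\text{for all }E\in\cV(W,D_W).
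\]
The boundary $\Delta_W=(1-\epsilon)D_W+\epsilon tM_W$ is klt, being at most the crepant pullback of $\Delta$. Moreover $K_W+\Delta_W\sim_\QQ\epsilon(K_W+t\cM_W)$ is not pseudoeffective, as $t<1/\mu$. By \cite[Corollary~1.3.3]{BCHM}, a minimal model program for this divisor ends with a $\QQ$-factorial fibre space $X'\to S'$ of relative Picard rank one, on which $-K_{X'}$ is relatively ample. The pushforward $(X',D')$ is a log canonical CY pair, and the map to it is volume preserving.

Discrepancies with respect to $t\cM_W$ do not decrease along the program, and they increase strictly for the contracted divisors. Therefore
\[
a(E,X',t\cM')>0\qquad\text{for all }E\in\cV(X',D').
\]
In particular these $E$ have $a(E,X')>0$. All other exceptional divisors have $a(E,X')\ge a(E,X',D')>0$. So $X'$ is terminal, and $(X',D')/S'$ is a Mf CY pair. The displayed property fails on $X$, because $t>c$. Hence $X\map X'$ is not an isomorphism.
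\end{proof}

\begin{proof}[Proof of Theorem A(2)]
The divisor $D$ is terminal by adjunction. It is connected, being ample, and so it is irreducible. The centre of any $E\in\cV(X,D)$ is a prime divisor $Z\subset D$. The pair $(X,\frac1\mu\cM)$ is canonical at the generic point of $Z$ if and only if $\mult_Z\cM\le\mu$ \cite[Theorem~4.5]{KM}. Also, the blow-up of $Z$ gives an element of $\cV(X,D)$. So by (1), the pair is superrigid if and only if $\mult_Z\cM\le\mu$ for all $Z$ and all $\cM$.

Fix $Z$, and let $f\colon(Y,T)\to(X,D)$ be its blow-up, with exceptional divisor $E$. The class $f^*(-K_X)\sim_\QQ T+E$ is mobile. A mobile system with $\mult_Z\cM>\mu$ exists if and only if $T-bE$ is mobile for some $b>0$. As $\rho(Y)=2$, this happens if and only if $T$ is strictly movable.

The morphism $T\to D$ is small and identifies $N=T|_T$ with $L-Z$. Since $L$ is ample on $D$, the divisorial part of $\Bp(N)$ is $\Fix(Z)$ when $N$ is big. Note that $Z\not\subset\Fix(Z)$, because copies of $Z$ can be removed from $R\sim_\QQ L-tZ$ by increasing $t$. So $E$, which contains $Z$, satisfies the condition of Proposition~\ref{main}(2). The strict transform of a prime divisor $F\ne D$ of $X$ restricts on $T$ to $F|_D-(\mult_ZF)Z$. By Proposition~\ref{main}(2), $T$ is thus strictly movable if and only if $L-Z$ is big and no $F$ satisfies \eqref{star}.
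\end{proof}

\begin{proof}[Proof of Theorem A(3)]
Keep the notation above. Suppose that $Z\sim_\QQ\lambda L$ and that $T$ is strictly movable; we derive a contradiction. We have $\lambda<1$, so $N$ is nef, and hence $T$ is nef. By \S\ref{models}, $T$ defines a small morphism $Y\to Y^+$. The class $C=\lambda(T+E)-E$ restricts trivially to $T$.

Let $\ell\subset Y$ be any curve. Its image in $Y^+$ has codimension at least two. By Bertini's theorem on $Y^+$, the curve $\ell$ lies on an irreducible divisor $T'\in|mT|$ for some $m$. For $A$ ample on $Y$ we have
\[
C\cdot A^{n-2}\cdot T'=C^2\cdot A^{n-3}\cdot T'=0 .
\]
The Hodge index theorem gives $C|_{T'}\equiv0$, so $C\cdot\ell=0$. This is absurd when $\ell$ is contracted by $f$.
\end{proof}

\begin{exa}\label{gushel}
Let $V\subset\PP^6$ be the quintic del Pezzo threefold and $S$ a smooth hyperplane section. Let $X\to V$ be the double cover branched along a very general quadric section, and let $D$ be the preimage of $S$. Then $\Pic D$ is the pullback of $\Pic S$, of rank five \cite{AK}. No class of degree at most two on $S$ is big. It follows that the curves $Z$ with $L-Z$ big are the irreducible preimages of lines and smooth conics $c\subset S$. None of them is proportional to $L$.

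The projection of $V$ from a line contracts a hyperplane section $F$ of multiplicity $m=2$ along the line. The projection from a conic contracts a quadric section $F$ of multiplicity $m=3$ along the conic \cite{IP}. In both cases $F|_S-mc$ is the sum of the pairwise disjoint lines orthogonal to the nef class $-K_S-c$. The preimages of these lines lie in $\Fix(Z)$. So any component of the preimage of $F$ satisfies \eqref{star}, and $(X,D)$ is superrigid.
\end{exa}

\section{Proof of Theorem B}\label{s:B}

If $D$ is singular at a point, its multiplicity there is $2$ or $3$. Blowing up this point gives a Mf CY pair over $\PP^2$, so $(\PP^3,D)$ is not rigid. From now on $D$ is smooth. Curves are irreducible and reduced. We call a curve or a class \emph{special} if it is not a multiple of $h$. Nonspecial curves are complete intersections, and have degree at least $4$.

For a splitting, put $d=h\cdot Z$ and $r=r(Z)=r(P)$. Then $r\equiv d^2\pmod 8$, and the conditions $Z^2\ge-2$ and $P^2\ge2$ read
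\begin{equation}\label{range}
r\le d^2+8,\qquad r\le(16-d)^2-8.
\end{equation}
The class $Z$ is effective by Riemann--Roch. Conversely, every special curve $Z$ of degree $d\le7$ gives a splitting, because $(4h-Z)^2\ge62-8d$.

\begin{lem}\label{arith}\leavevmode
\begin{enumerate}[(1)]
\item Every splitting has $r\in\cR$. If $r(C)\in\cR$, there is a splitting with $r=r(C)$ and $d\in\{6,7,8\}$.
\item If a splitting has $P$ not ample, there is a $(-2)$-curve whose degree $\delta$ satisfies $\delta^2\le2r/P^2$.
\item If there is a splitting, then some special curve $Z$ of minimal degree has $4h-Z$ ample.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $r>0$ by the Hodge index theorem. The values $r=1,4,8$ would give an isotropic class of degree $1$ or $2$, or a $(-2)$-class of degree $0$. This is impossible as $h$ is very ample \cite{SD}. By \eqref{range}, $r\le44$ unless $d\in\{7,8\}$, and in these two cases $r\le57$ and $r\equiv0,1\pmod8$. Hence $r\in\cR$. Conversely, some class $\pm C+mh$ has degree $6$, $7$ or $8$, and it satisfies \eqref{range}.

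(2) There is a $(-2)$-curve $\Gamma$ with $P\cdot\Gamma\le0$. Choose $x\ge0$ such that $Q=P+xh$ is orthogonal to $\Gamma$. The projection of $h$ to the negative definite space $Q^\perp$ has square $-r/Q^2$. The Cauchy--Schwarz inequality gives $\delta^2\le2r/Q^2\le2r/P^2$.

(3) By (1), the minimal degree $d$ of a special curve is at most $8$. If $d\le7$, take any special curve of degree $d$. Then $2r/P^2\le(d^2+8)/(31-4d)<d^2$. If $d=8$, the splitting of degree $8$ given by (1) is represented by a curve, and $2r/P^2\le56<d^2$. Since $(-2)$-curves are special, (2) shows that $P$ is ample.
\end{proof}

Put $\cR_0=\{20,32,48,56,57\}$. By \eqref{range}, the splittings with $r\in\cR_0$ have the following invariants, where $k=2(h\cdot P)/P^2$.
\[
\begin{array}{c|cccccc}
r&20&20&32&48&56&57\\\hline
d&6&10&8&8&8&7\\
Z^2&4&20&8&4&2&-2\\
P^2&20&4&8&4&2&6\\
k&1&3&2&4&8&3
\end{array}
\]

\begin{lem}\label{nef}
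Suppose that every splitting has $r\in\cR_0$. Then special curves have degree at least $6$, and $(-2)$-curves have degree at least $7$. If $Z$ is a special curve and $P=4h-Z$ is big, then $P$ is nef. In particular $4h=Z+P$ is a splitting.
\end{lem}

\begin{proof}
The first assertion follows from the table. So all curves have degree at least $4$, and $h\cdot P\le10$. Suppose that $P$ is not nef. Then $P\cdot\Gamma<0$ for some $(-2)$-curve $\Gamma$.

If $P^2\ge0$, the reflection $P+(P\cdot\Gamma)\Gamma$ is a nonzero class in the closed positive cone. It is effective of degree at most $3$, which is impossible.

If $P^2<0$, then $h\cdot Z\ge8$, so $h\cdot P\le8$. In the Zariski decomposition $P=P_0+\sum n_i\Gamma_i$ we then have $\sum n_i<8/7$. Hence $P^2>-2\sum n_i^2>-4$, that is, $P^2=-2$. So $P$ is an effective special class of degree at most $8$. By the bounds on degrees it is a single $(-2)$-curve, which is not big.
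\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Suppose that no class has $r(C)\in\cR$. Then there is no splitting. By Lemma~\ref{nef}, every curve $Z$ with $4h-Z$ big is nonspecial, and Theorem~A(3) applies.

Otherwise, Lemma~\ref{arith} gives a special curve $Z$ with $4h-Z$ ample. Then $\Fix(Z)$ is empty, and \eqref{star} would make $Z$ proportional to $h$. By Theorem~A(2), the pair is not superrigid.
\end{proof}

\begin{say}[The link of a curve]\label{link}
Let $Z$ be a special curve with $P=4h-Z$ ample. Let $(Y,T)$ be its blow-up, so that $T\cong D$ and $T|_T=P$. Let $H$ be the pullback of a plane. Since $Z$ is a reduced curve on a smooth surface, $Y$ has isolated compound $A$ singularities. It is Gorenstein and terminal, with $\Cl Y=\Pic Y=\ZZ H\oplus\ZZ T$.

The divisor $T$ is nef, and it is strictly movable by Proposition~\ref{main}. After a flop disjoint from $T$, if one is needed, we reach a second $K$-negative extremal contraction $\varphi$. By Cutkosky's classification \cite{Cu}, $\varphi$ is of one of the following kinds:
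\begin{enumerate}[(a)]
\item a fibration over $\PP^1$ or $\PP^2$, in which case $\ZZ h+\ZZ P$ contains a nonzero class of square $0$ or $2$;
\item the contraction of a divisor $F$ to a point, with $(F|_T)^2=-2$ and $P\cdot F|_T\in\{1,2,4\}$;
\item the blow-up of a curve in a factorial Gorenstein terminal Fano threefold $X'$.
\end{enumerate}
In each case we obtain a volume preserving link. In case (c), let $M$ be the pullback of the ample generator of $\Pic X'$. Then $\Pic Y=\ZZ M\oplus\ZZ T$, and $T$ is a positive combination of $H$ and $M$. So there is an integer $k'>0$ with
\begin{equation}\label{kprime}
M=k'T-H,\qquad (M|_T)^2=4+k'(k'-k)P^2 .
\end{equation}
\end{say}

\begin{proof}[Proof of Theorem B(2)]
We use one numerical observation. A splitting with $d\in\{6,7,8\}$ has $k\in\ZZ$ only if $r\in\cR_0\cup\{9\}$. If $r=9$ occurs, then $D$ contains a line, and a line has $k=5/9$.

\smallskip
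\textsc{Necessity.} Suppose that the pair is rigid. Every link as in \S\ref{link} ends in a copy of the terminal pair $(\PP^3,D)$. So it is of kind (c), and $M|_T=g^*h$ for some $g\in\Aut D$. By \eqref{kprime}, $k=k'$. Thus the stated condition holds for every splitting in which $Z$ is the class of a curve and $P$ is ample. We show that all splittings with $P^2>2$ have this form.

A special curve of degree $d\le4$ has $P^2\ge62-8d>2h\cdot P$, so $k\notin\ZZ$. By Lemma~\ref{arith}(3), all special curves therefore have degree at least $5$. Consider a splitting with $d\in\{6,7,8\}$ and $r\ne56$. For reasons of degree, $Z$ is the class of a curve. Moreover $2r/P^2\le24$, so $P$ is ample by Lemma~\ref{arith}(2). By the observation above and Lemma~\ref{arith}(1), every splitting has $r\in\cR_0$.

By the table, only the case $d=10$, $r=20$ remains. Here $Z-h$ is the class of a curve of degree $6$ and square $4$. So $|Z|$ is base point free and contains a curve. Also $P$ is ample, as $2r/P^2=10$.

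\smallskip
\textsc{Sufficiency.} Assume the condition. By the observation, every splitting has $r\in\cR_0$. By \S\ref{links}, it suffices to show that every link from $(\PP^3,D)$ ends in a copy of $(\PP^3,D)$. Such a link starts with the blow-up $(Y,T)$ of a curve $Z\subset D$, and $T$ is strictly movable. So $P=4h-Z$ is big, and $Z$ is special by the proof of Theorem~A(3). By Lemma~\ref{nef}, $P$ is nef and we are in one of the cases of the table.

Suppose that $r=56$, so that $P^2=2$. The system $|P|$ is base point free: otherwise $P=2C+\Gamma$ for curves $C$ and $\Gamma$ \cite{SD}, whereas $h\cdot P=8$. As $H^1(Y,\OO_Y)=0$, the system $|T|$ is also base point free. It presents the anticanonical model of $Y$, a small contraction of $Y$, as a double cover of $\PP^3$. The covering involution preserves $T$, and its invariant subspace in $\Cl Y\otimes\QQ$ has rank one. So it exchanges the two ends of the link, as required.

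Suppose that $r\ne56$. Then $P$ is ample by Lemma~\ref{arith}(2), and \S\ref{link} applies. The lattice $\ZZ h+\ZZ P$ has no isotropic vector, as $r$ is not a square. For $r\in\{20,32,48\}$, all its squares are divisible by $4$. For $r=57$, a class of square $2$ would solve $x^2-57y^2=8$, which is impossible modulo $3$. A class as in (b) would span with $P$ a sublattice of discriminant at most $28$, which is less than $57$. Hence $\varphi$ is of kind (c).

Let $\iota$ be the index of $X'$, so that $(-K_{X'})^3=\iota^2(M|_T)^2$. The variety $X'$ has a smoothing with the same Picard group, index and degree \cite{Na,JR}. So its degree is at most $64$, and it lies in $\{2,4,\dots,18,22\}$ if $\iota=1$ \cite{IP}. If $k'<k$, then \eqref{kprime} gives $(M|_T)^2\le0$. If $k'>k$, then \eqref{kprime} and the table give $(M|_T)^2=20$ or $(M|_T)^2\ge24$. Both are impossible. Thus $k'=k$, and $M|_T=kP-h=g^*h$ by assumption.

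Now $\iota M^3=4$. The exceptional divisor of $\varphi$ cuts on $T$ a nonzero effective divisor of class $\iota g^*h-P$. Its degree with respect to $g^*h$ is $4\iota-h\cdot P\le4\iota-6$, and this must be at least $4$. Hence $\iota=4$ and $X'\cong\PP^3$. The boundary is the image of $D$ under $|g^*h|$, which is projectively equivalent to $D$.
\end{proof}

\section{Proof of Theorem C}\label{s:C}

We follow the plan of \cite[Section~5]{ACM} and list all the links. Proposition~\ref{main} replaces the analysis of antiflips and the classification of weak Fano $\PP^1$-bundles used there.

\begin{say}[The geometry of $T$]
Put $S=\PP^{n-1}$. Let $E$ be the exceptional divisor of $\sigma$, and let $e=E\cap T$, a prime divisor of $T$. Let $h$ and $\alpha=h-e$ be the pullbacks to $T$ of the hyperplane classes of $\PP^n$ and $S$. By (ii), $\Cl T=\ZZ\alpha\oplus\ZZ e$. The morphism $T\to S$ has degree two, and by (iii) it contracts no divisor. Since $T$ is terminal with $K_T\sim0$, all its birational self-maps are small. The covering involution $\tau$ satisfies $e+\tau(e)\sim(n-1)\alpha$. In particular $\tau(e)\neq e$.

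Let $\mathcal C$ be the class of Mf CY pairs $(X',T')\to S$ that admit a volume preserving map to $(X,T)$ over $S$. They are all square equivalent. Every prime divisor of $T$ dominates a divisor of $S$, so it is not contracted in $T'$. By \S\ref{can}, $(X',T')$ is canonical, $T\map T'$ is small, and $T'$ is terminal.
\end{say}

\begin{lem}\label{first}
The only volume preserving link from $(\PP^n,D)$ is $\sigma^{-1}$.
\end{lem}

\begin{proof}
A link starts with a terminal extraction $Y\to\PP^n$ of some $E'\in\cV(\PP^n,D)$, and $E'$ determines $Y$. Suppose that $E'\ne E$. By (i), $E'$ is obtained by blowing up a prime divisor $Z\subset T$ on the successive strict transforms of $T$, say $k\ge1$ times.

If $Z\ne e$, then $Z$ is the complete intersection of $D$ with an irreducible hypersurface $G$. Restricting a mobile system $\cM\sim_\QQ-\mu K_{\PP^n}$ to $G$ and comparing degrees gives $\mult_Z\cM\le\mu$. Hence $\ord_{E'}\cM\le\mu\,a(E',\PP^n)$ for all $\cM$. So $-K_Y$ is not strictly movable, contrary to \S\ref{links}.

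If $Z=e$, consider the ideal $\mathfrak a=I_D+\mathfrak m_z^{\,n-1+k}$. Up to an invertible factor, its pullback to $X$ is $\OO_X(-T)+\OO_X(-kE)$. The normalised blow-up of the latter ideal has $E'$ as its only exceptional divisor, and it separates $E$ from $T$. Along the strict transform of $E$, a local equation $f$ of $D$ generates $\mathfrak a$, and the functions in $\mathfrak m_z^{\,n-1+k}/f$ vanish. So, in the normalised blow-up of $\mathfrak a$, the divisor $E$ is contracted to a point outside the strict transform of $D$. This blow-up extracts only $E'$, so it is $Y$. Then $a(E,Y)=a(E,\PP^n,D)=0$, and $Y$ is not terminal.
\end{proof}

\begin{lem}\label{second}
A volume preserving link from $(X',T')\in\mathcal C$ either is of type \textup{(II)} and ends in $\mathcal C$, or is $\sigma$ up to an isomorphism $(X',T')\cong(X,T)$ over $S$.
\end{lem}

\begin{proof}
A link of type (I) would end in a pair $(X'',T'')\to S''$, with $S''\to S$ birational and contracting a divisor. Then $T''\to S$ would contract a divisor. By \S\ref{can} so would $T\to S$, which is false. A link of type (II) stays in $\mathcal C$. A link of type (III) or (IV) is the $2$-ray game of $X'$ over a point. So we may assume that $T'$ is strictly movable, and we must prove that $(X',T')\cong(X,T)$ over $S$.

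The generic fibre of $X'\to S$ is a projective line. Since the relative Picard rank is one, no divisor of $X'$ maps into codimension two, and the fibres over points of codimension one are irreducible. As $X'$ is terminal and there is a rational section, these fibres are smooth. We may therefore remove a subset of codimension at least two from $S$ so that $X'=\PP(\mathcal E)$ is a $\PP^1$-bundle and $T'\cong T$ is finite and flat over $S$. No divisor of $X'$ or $T'$ is lost.

Put $\xi=\OO(1)|_{T'}$. The sheaf $\OO(1)\otimes\OO(-T')$ has degree $-1$ on the fibres, so $\mathcal E=\pi_*\OO_T(\xi)$. Thus $\xi$ determines the pair in codimension one. After twisting $\mathcal E$, and composing the identification $T'\cong T$ with $\tau$ if necessary, we have $\xi=je$ with $j\ge0$.

Since $K_T\sim0$, we have $\pi_*\OO_T=\OO\oplus\OO(-n)$, and so $\deg\mathcal E=j(n-1)-n$. The canonical bundle formula for $\PP(\mathcal E)$ gives
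\[
N=T'|_{T'}=2je+\bigl(2n-j(n-1)\bigr)\alpha=\bigl(2n-j(n-1)\bigr)h+\bigl((n+1)j-2n\bigr)e .
\]
The canonical section of $\OO_T(je)$ defines a member of $|\OO(1)|$ that cuts out $je$ on $T'$. Let $F$ be its horizontal component.

If $j=0$, then $F$ contains no divisor of $T'$. If $j\ge2$, the coefficient of $e$ in the last expression for $N$ is positive. As $e$ is exceptional over $D$, this implies $e\subset\Bp(N)$, and $F$ contains no other divisor of $T'$. Both cases contradict Proposition~\ref{main}(2). So $j=1$, which is also the value for $(X,T)$, because $E|_T=e$. The two pairs are then isomorphic in codimension one over $S$. Their anticanonical divisors are relatively ample, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (1) follows from \S\ref{links} and Lemmas~\ref{first} and~\ref{second}. Every automorphism of $(\PP^n,D)$ fixes $z$, the only point where the pair is not terminal. So the two lemmas also show that every element of $\Bir(\PP^n,D)$ permutes the lines through $z$.

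An element that is the identity on $D$ therefore acts trivially on $S$. It is an automorphism of the generic fibre of $\pi$ that fixes the two conjugate points cut out by $T$. Conversely, any birational self-map of $\PP^n$ that restricts to a birational self-map of $D$ is volume preserving \cite[Proposition~2.6]{ACM}. So the kernel of restriction is $\CC(D)^\times/\CC(S)^\times$. By Hilbert's Theorem~90 this group is isomorphic to $\mathbb G$.

The contractible divisors $e$ and $\tau(e)$ span the two boundary rays of the effective cone of $T$. So an element of $\Bir D$ either fixes both or exchanges them. In the first case it acts trivially on $\Cl T$, and so it is linear. The involution $\tau$ exchanges them and commutes with $\Aut(\PP^n,D)$. Hence $\Bir D=\Aut(\PP^n,D)\times\langle\tau\rangle$.

Finally, $\tau$ lifts to $x_n\mapsto-x_n-B/A$. This is the unique involution of the generic fibre that exchanges the two points of $T$ and fixes the point of $E$. It therefore commutes with $\Aut(\PP^n,D)$, and we obtain the splitting.
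\end{proof}

\end{document}
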